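\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=1.25in]{geometry}

\title[Optimal very ampleness for del Pezzo surfaces]
{Optimal very ampleness for del Pezzo surfaces over imperfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G17, 14J26, 14C20.}
\keywords{del Pezzo surfaces, very ampleness, imperfect fields.}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\MO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ol}{\overline}
\newcommand{\red}{\operatorname{red}}
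\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\begin{abstract}
Let $X$ be a regular, or more generally normal Gorenstein, del Pezzo surface over any field of positive characteristic. We show that $|-2K_X|$ is base point free and $|-3K_X|$ is very ample. The same holds for every ample Cartier divisor in place of $-K_X$, and Fujita's conjecture holds on $X$. Moreover, $|-2K_X|$ is very ample if $K_X^2\geq 5$. All these constants are optimal. In characteristic two, $|-K_X|$ can have a base point however large $K_X^2$ is.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a smooth del Pezzo surface, $|-2K_X|$ is base point free and $|-3K_X|$ is very ample. In positive characteristic, the minimal model program produces del Pezzo surfaces that are not smooth: the generic fibre of a Mori fibre space of relative dimension two is regular, but it may become non-normal or non-reduced over the algebraic closure. For such surfaces Kodaira vanishing can fail, and neither $K_X^2$ nor $h^1(X,\MO_X)$ is bounded \cite{Tan26}.

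Nevertheless, Tanaka proved that $|-12K_X|$ is very ample for every regular del Pezzo surface \cite[Theorem 1.1]{Tan19}. Bernasconi and Martin extended this to canonical del Pezzo surfaces. For geometrically integral ones, they lowered the constant to $9$ in characteristic three and to $7$ in characteristic two \cite{BM}.

Our aim is to find the optimal constants. Throughout, a \emph{del Pezzo surface} over $k$ is a projective normal Gorenstein surface $X$ with $H^0(X,\MO_X)=k$ and $-K_X$ ample. It need not be regular, canonical, or geometrically reduced.

\begin{thm}[Theorem \ref{t-main}]\label{i-main}
Let $X$ be a del Pezzo surface over a field $k$ of characteristic $p>0$. Let $L$ be an ample Cartier divisor and $N$ a nef Cartier divisor on $X$. Then $|2L+N|$ is base point free and $|3L+N|$ is very ample over $k$. In particular, $|-2K_X|$ is base point free and $|-3K_X|$ is very ample over $k$.
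\end{thm}

Smooth del Pezzo surfaces of degree one show that neither constant can be lowered. The proof also gives the statement of Fujita's conjecture for $X$.

\begin{cor}[Corollary \ref{c-Fujita}]
For $X$ and $L$ as above, $|K_X+3L|$ is base point free and $|K_X+4L|$ is very ample over $k$.
\end{cor}

We next ask what can be gained when the degree is large.

\begin{thm}[Theorem \ref{t-q0}, Theorem \ref{t-large}]\label{i-large}
Let $X$ be a del Pezzo surface over a field $k$ of characteristic $p>0$.
\begin{enumerate}
\item Assume $H^1(X,\MO_X)=0$ and let $m>0$. Then $|-mK_X|$ is base point free if and only if $mK_X^2\geq 2$, and very ample if and only if $mK_X^2\geq 3$.
\item If $K_X^2\geq 5$, then $|-2K_X|$ is very ample.
\item If $K_X^2\geq 5$, then $|-K_X|$ is base point free, except possibly when $p=2$ and $\chi(X,\MO_X)=-K_X^2/2$.
\end{enumerate}
\end{thm}

The threshold in (2) is sharp, and the exception in (3) occurs in unbounded degree.

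\begin{thm}[Example \ref{e-small}, Example \ref{e-large}]\label{i-ex}
\ 
\begin{enumerate}
\item For each $d\in\{1,2,3,4\}$, there is a regular del Pezzo surface $X$ with $K_X^2=d$ such that $|-2K_X|$ is not very ample.
\item For each $n\geq 0$, there is a regular del Pezzo surface $X$ of characteristic two with $K_X^2=2^{n+2}$ such that $|-K_X|$ has a base point.
\end{enumerate}
\end{thm}

\begin{rem}
Consider all del Pezzo surfaces of degree at least $d$, or only the regular ones. The least $m$ such that $|-mK_X|$ is very ample for all of them is $3$ if $d\leq 4$, and $2$ if $d\geq 5$. For base point freeness it is $2$ for every $d$. We do not determine which individual surfaces with $H^1(X,\MO_X)\neq 0$ have very ample $-K_X$.
\end{rem}

\subsection{Description of proofs}

\subsubsection{Sketch of Theorem \ref{i-main}}
The essential case is that $X$ is canonical and $L=A:=-K_X$. Inseparable covers show that $|A|\neq\emptyset$, and that $H^1(X,M)=0$ for all but at most one divisor class $M\equiv A$. The exceptional class can be avoided by moving in the Picard scheme, so suppose here that $H^1(X,A)=0$.

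Following \cite{CFHR}, we restrict $3A$ to a curve $C\in|2A|$ on $X\times_k\ol k$. We then need a lower bound for $\chi(\MO_B)$ for every subcurve $B\subset C$. No adjunction formula for $B$ is available, since the ambient surface may be non-reduced. However, duality on $C$ gives the required bound unless $H^0(B,A)=0$. In that case $B$ lies in a member $C_0$ of $|A|$ defined over $k$. Pushing $\MO_B$ forward to $C_0$ lets us apply adjunction on $X$ itself (Lemma \ref{l-descent}), and this gives a contradiction.

\subsubsection{Sketch of Theorem \ref{i-large}}
If $H^1(X,\MO_X)\neq 0$, then every closed point of $X$ has degree at least $K_X^2/2$. For $K_X^2\geq 5$, this leaves no room for a base locus of $|A|$, unless $X$ has a flat inseparable double cover by a plane. On such a surface we show instead that the exceptional class mentioned above is base point free. In both cases it follows that $2A$ is very ample.

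\subsection{Related results}
The classical bounds of Theorem \ref{i-large}(1) were known for geometrically canonical surfaces \cite{BT22}. Bernasconi and Tanaka also obtained them for geometrically integral canonical surfaces with $H^1(X,\MO_X)=0$ such that $|-K_X|$ is base point free or has a prime member \cite[Proposition 2.4]{BT24}.

Irregular examples were found by Schr\"oer \cite{Sch07} and Maddock \cite{Mad16}. Ekedahl's covers \cite{Eke88} were applied to del Pezzo surfaces in \cite{Mad16}, \cite{BM} and \cite{Tan26}, and Section \ref{s-van} follows this method. For regular $X$, the possible values of $\chi(\MO_X)/K_X^2$ and the corresponding covers are due to Tanaka \cite{Tan26}; we also need the singular case. Our examples use the construction by derivations from the same paper, with different derivations.

\section{Preliminaries}

\subsection{Notation}
\begin{enumerate}
\item The field $k$ has characteristic $p>0$. The hypotheses of our theorems are preserved by base change to the separable closure, and the conclusions descend. \emph{We therefore assume that $k$ is separably closed.} The degree of any finite extension of $k$ is then a power of $p$.
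\item Dimensions, degrees and intersection numbers are taken over $k$. A bar denotes base change to $\ol k$, and for $\ol k$-schemes these numbers are taken over $\ol k$. We often omit pullbacks of divisors from the notation.
\item Surfaces are integral. A \emph{curve} is a non-empty projective Cohen--Macaulay scheme of pure dimension one, possibly reducible or non-reduced. For $\dim B\leq 1$ we set $L\cdot B:=\chi(\MO_B(L))-\chi(\MO_B)$.
\item $X$ always denotes a del Pezzo surface over $k$, and
\[
A:=-K_X,\qquad d:=K_X^2,\qquad \chi:=\chi(\MO_X)=1-h^1(\MO_X).
\]
For a Cartier divisor $L$, we have $\chi(X,L)=\chi+\frac12L\cdot(L+A)$. If $L$ is nef, then $H^2(X,L)=0$. The scheme $\ol X$ is irreducible and Gorenstein.
\item $L$ \emph{separates} a finite subscheme $\xi\subset\ol X$ if $H^0(\ol X,L)\to H^0(\xi,L)$ is surjective. Thus $|L|$ is base point free (resp.\ very ample) if and only if $L$ separates every $\xi$ of length one (resp.\ at most two).
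\end{enumerate}

\subsection{Summary of known results}
The following statements are known, or are small variants of known ones. We give proofs where we need a particular form.

\begin{thm}[{\cite[Theorem 4.2]{Tan18b}}]\label{t-bc}
Let $V$ be a normal projective variety over a field $\kappa=H^0(V,\MO_V)$. Let $Z$ be the normalisation of $(V\times_\kappa\ol\kappa)_{\red}$, with induced morphism $h:Z\to V$. Then $K_Z+\Delta\sim h^*K_V$ for an effective Weil divisor $\Delta$, which is nonzero if $V$ is not geometrically normal.
\end{thm}

\begin{lem}\label{l-ray}
Let $V$ be a normal projective surface, $f:W\to V$ its minimal resolution, and $L$ an ample Cartier divisor on $V$. If $K_W+f^*L$ is not nef, then either
\begin{enumerate}
\item $W=V$ and $\rho(V)=1$, or
\item $W$ is a $\PP^1$-bundle over a regular curve $T$, and $f^*L$ has degree one on the fibres.
\end{enumerate}
\end{lem}

\begin{proof}
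We use the cone and contraction theorems \cite[Theorems 2.14 and 4.4]{Tan18a}. Assume $\rho(W)\geq 2$. There is a $K_W$-negative extremal ray spanned by a prime divisor $E$ with $E^2\leq 0$ and $(K_W+f^*L)\cdot E<0$. As $K_W$ is $f$-nef, $E$ is not exceptional. Degrees on $E$ are multiples of $c:=h^0(\MO_E)$, so $f^*L\cdot E\geq c$ and $K_W\cdot E\leq -2c$. Since $(K_W+E)\cdot E=-2\chi(\MO_E)\geq -2c$, we get $E^2=0$, $K_W\cdot E=-2c$ and $f^*L\cdot E=c$.

The contraction is thus a fibration $W\to T$ whose generic fibre is a conic on which $f^*L$ has degree one. By flatness, the fibre $F$ over any $t\in T$ has $\chi(\MO_F)=1$ and an ample invertible sheaf of degree one, both over $k(t)$. Hence $F$ is integral, $H^0(\MO_F)=k(t)$, and $F\simeq\PP^1_{k(t)}$.
\end{proof}

For normal $\Q$-factorial surfaces, the next lemma is contained in \cite[Section 3]{Tan26}.

\begin{lem}\label{l-index}
Let $Y$ be a projective Gorenstein surface with $-K_Y\equiv aH+N$, where $a\in\Z$, $H$ is ample Cartier and $N$ is nef Cartier. Assume that $a\geq 3$, or that $a=2$ and $Y$ is not normal. Then the normalisation $Y^\nu$ is $\PP^2_{k'}$ for a finite extension $k'/k$, and $H$ pulls back to $\MO(1)$. If $a\geq 3$, then $a=3$, $N\equiv 0$, and $Y$ is normal.
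\end{lem}

\begin{proof}
Apply Theorem \ref{t-bc} to $Y^\nu$ over $k':=H^0(\MO_{Y^\nu})$. We obtain
\[
-K_Z\equiv aH+N+\Delta'+\Delta,
\]
where $\Delta'$ is the pullback of the conductor. As $Y$ is $S_2$, we have $\Delta'\neq 0$ if $Y$ is not normal. Hence $(K_Z+2H)\cdot H<0$. By Lemma \ref{l-ray} for $L=2H$, the surface $Z$ is smooth with $\rho(Z)=1$. So $Z\simeq\PP^2_{\ol k}$. Comparing degrees, we see that $H$ is a line and $\Delta=0$, and we also get the last assertion. Thus $Y^\nu$ is a form of $\PP^2$ over $k'$ with an invertible sheaf of degree one, so it is $\PP^2_{k'}$.
\end{proof}

\begin{lem}[Ekedahl]\label{l-cover}
Let $V$ be a normal projective Gorenstein surface, and let $P$ be an ample Cartier divisor with $H^1(V,-P)\neq 0$. Then there are $e\geq 0$ and a finite flat purely inseparable morphism $g:Y\to V$ of degree $p$ from a Gorenstein surface such that
\[
K_Y\sim g^*(K_V-(p-1)p^eP),
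\]
and $g_*\MO_Y$ has a filtration with quotients $\MO_V(ip^eP)$ for $0\leq i<p$.
\end{lem}

\begin{proof}
By Serre duality and Serre vanishing, $H^1(V,-p^eP)=0$ for $e\gg 0$. So for some $e\geq 0$, Frobenius kills a nonzero element of $H^1(V,-p^eP)$. The associated torsor is integral because $V$ is normal, and it has the stated properties (\cite{Eke88}, \cite[Proposition 1.1.2]{Mad16}).
\end{proof}

If $X$ is canonical, then its minimal resolution is crepant and its singularities are rational \cite[Proposition 2.28]{Kol13}. A rational surface singularity has minimal multiplicity \cite[\S 23]{Lip69}, so a Gorenstein one has multiplicity at most two. Consequently, a reflexive sheaf of rank $r$ on a canonical $X$, being maximal Cohen--Macaulay, is locally generated by $2r$ elements.

\begin{lem}\label{l-RR}
Assume that $X$ is canonical, and let $P$ be a Weil divisor. Then
\[
\chi(\MO_X(P))=\chi+\tfrac12P\cdot(P+A)-\gamma\qquad\text{with }\gamma\geq 0.
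\]
If $P$ is not Cartier at a closed point $x$, then $\gamma\geq\frac14\deg x$.
\end{lem}

\begin{proof}
Let $f:W\to X$ be the minimal resolution. Write the double dual of $f^*\MO_X(P)$ as $\mathcal P=\MO_W(f^*P+\Theta)$, with $\Theta$ an exceptional $\Q$-divisor. Then $f_*\mathcal P=\MO_X(P)$. Locally over $X$ there is a map $\MO_W^{\oplus n}\to\mathcal P$ whose cokernel has finite support, so $R^1f_*\mathcal P=0$. Riemann--Roch on $W$ gives the formula with $\gamma=-\Theta^2/2\geq 0$.

If $P$ is not Cartier at $x$, then $\Theta\cdot E\neq 0$ for some prime divisor $E$ over $x$ \cite[Theorem 12.1]{Lip69}. For $c:=h^0(\MO_E)\geq\deg x$, we have $|\Theta\cdot E|\geq c$ and $-E^2=2\chi(\MO_E)\leq 2c$. The Cauchy--Schwarz inequality yields $-\Theta^2\geq c/2$.
\end{proof}

Part (1) below is a form of the curve embedding theorem \cite[Theorem 1.1]{CFHR}.

\begin{lem}\label{l-curve}
Let $C$ be a Gorenstein curve over $\ol k$.
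\begin{enumerate}
\item Let $\xi\subset C$ have length $\ell\geq 0$, and let $L$ be an invertible sheaf such that $L\cdot B+2\chi(\MO_B)>\ell$ for every curve $B\subset C$. Then $H^1(C,I_\xi\otimes L)=0$.
\item If $h^0(\MO_C)=1$, then $H^1(B,\omega_C|_B)=0$ for every curve $B\subsetneq C$.
\end{enumerate}
\end{lem}

\begin{proof}
If (1) fails, duality gives a nonzero map $I_\xi\otimes L\to\omega_C$. Let $\mathcal G$ be its image, and let $B$ be the curve defined by the annihilator of $\mathcal G$. Then $\mathcal G\subset\omega_B$. Moreover, $\mathcal G$ is isomorphic to the image of $I_\xi\otimes L$ in $L|_B$, since these two quotients of $I_\xi\otimes L$ agree away from $\xi$ and have no sections with finite support. As $\MO_B$ and $\omega_B$ have the same generic lengths, $\omega_B/\mathcal G$ has finite length. Hence
\[
\chi(\MO_B)+L\cdot B-\ell\leq\chi(\mathcal G)\leq\chi(\omega_B)=-\chi(\MO_B),
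\]
a contradiction. In (2), the dual space is $\Hom(\MO_B,\MO_C)$. It consists of constants killed by $I_B\neq 0$, so it vanishes.
\end{proof}

\section{Vanishing and non-vanishing}\label{s-van}

This section supplies the cohomological input for the main theorem (Corollary \ref{c-input}). In Subsection \ref{ss-van} we show that $H^1(X,A+N)$ vanishes for nef $N$, with a single exception. In Subsection \ref{ss-irr} we bound the irregularity.

\subsection{A vanishing theorem}\label{ss-van}

\begin{dfn}
We call $X$ \emph{special} if $p=2$ and there is a finite flat purely inseparable $k$-morphism $g:\PP^2_{k'}\to X$ of degree two with $g^*\MO_X(A)\simeq\MO(1)$. In this case we fix $g$, and define Cartier divisors $P$ and $M_0:=P-A$ by the exact sequence
\begin{equation}\label{e-special}
0\to\MO_X\to g_*\MO_{\PP^2_{k'}}\to\MO_X(P)\to 0.
\end{equation}
\end{dfn}

\begin{rem}\label{r-degree}
Let $g:\PP^2_{k'}\to X$ be a finite $k$-morphism of degree $\delta$ with $g^*\MO_X(A)\simeq\MO(1)$. Computing $(g^*A)^2$ gives $[k':k]=\delta d$, so $d$ is a power of $p$. If $g$ is flat, then $X$ is regular. Moreover, the fibre over a closed point $x$ is then a $k'$-scheme of degree $\delta\deg x$ over $k$, so $d$ divides $\deg x$.
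\end{rem}

\begin{lem}\label{l-special}
Let $X$ be special. Then $M_0\equiv A$ and $\chi=-d/2$. For a Cartier divisor $M\equiv A$, we have $h^1(X,M)=1$ if $M\sim M_0$, and $h^1(X,M)=0$ otherwise.
\end{lem}

\begin{proof}
The relative dualising sheaf $\MO(-2)$ of the double cover $g$ is $g^*\MO_X(-P)$, so $P\equiv 2A$. Then (\ref{e-special}) gives $2d=2\chi+3d$. Now twist (\ref{e-special}) by $K_X-M$. As $\MO(-2)$ has no cohomology, we get $h^1(M)=h^1(K_X-M)=h^0(M_0-M)$.
\end{proof}

\begin{prop}\label{p-van}
Let $N$ be a nef Cartier divisor. Then $H^1(X,A+N)=0$, unless $X$ is special and $A+N\sim M_0$.
\end{prop}

\begin{proof}
If $H^1(X,A+N)\neq 0$, then $H^1(X,-2A-N)\neq 0$. Lemma \ref{l-cover} gives a cover with
\[
-K_Y\sim g^*\bigl((1+2(p-1)p^e)A+(p-1)p^eN\bigr).
\]
By Lemma \ref{l-index}, we have $p=2$, $e=0$, $N\equiv 0$, and $X$ is special. Now apply Lemma \ref{l-special}.
\end{proof}

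\subsection{Irregular surfaces}\label{ss-irr}

We first dispose of non-canonical singularities. Over an algebraically closed field, the following is due to Hidaka and Watanabe \cite{HW81}.

\begin{lem}\label{l-cone}
If $X$ is not canonical, then $H^1(X,\MO_X)=0$ and $\Pic X=\Z A$.
\end{lem}

\begin{proof}
On the minimal resolution $f:W\to X$, we have $K_W+f^*A\sim-\Delta$ for a nonzero effective exceptional $\Z$-divisor $\Delta$. By Lemma \ref{l-ray}, there is a $\PP^1$-bundle $\pi:W\to T$ such that $f^*A$ has degree one on the fibres. Then $\Delta$ has degree one on the fibres and contains none of them, so it is a section. By adjunction $\omega_\Delta\simeq\MO_\Delta$. Thus $\chi(\MO_W)=\chi(\MO_T)=0$, and $R^1f_*\MO_W$ surjects onto $H^1(\MO_\Delta)\neq 0$. Therefore $\chi=\chi(\MO_W)+h^0(R^1f_*\MO_W)\geq 1$, which is the first assertion.

For $L\in\Pic X$, write $f^*L\sim af^*A+\pi^*G$. Restricting to $\Delta$ shows that $G\sim 0$, so $L\sim aA$.
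\end{proof}

\begin{prop}\label{p-irr}
Assume that $H^1(X,\MO_X)\neq 0$ and that $X$ is not special. Then $d$ is a power of $p$, every closed point of $X$ has degree at least $d/2$, and either
\begin{enumerate}
\item $p=3$ and $\chi=-d/3$, or
\item $p=2$ and $\chi\geq-d/4$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{l-cone}, $X$ is canonical. Since $H^1(X,-A)\neq 0$, Lemma \ref{l-cover} gives $g:Y\to X$ with $-K_Y\sim(1+(p-1)p^e)H$, where $H:=g^*A$. By Lemma \ref{l-index}, $(p,e)$ is $(3,0)$, $(2,0)$ or $(2,1)$. In the last case $X$ would be special.

If $p=3$, then $Y\simeq\PP^2_{k'}$ and $3d=\chi(\MO_Y)=3\chi+4d$. Together with Remark \ref{r-degree}, this proves the assertions. From now on $(p,e)=(2,0)$, so that $-K_Y\sim 2H$.

\emph{Case 1: $Y$ is normal.} We have $H^1(Y,-2H)=0$, since otherwise Lemma \ref{l-cover} would give a cover of $Y$ with $a\geq 4$ in Lemma \ref{l-index}. By duality $H^1(\MO_Y)=0$, so
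\[
h^0(\MO_Y)=\chi(\MO_Y)=2\chi+d.
\]
If $\chi=0$, then the field $H^0(\MO_Y)$ has degree $d$. Hence $d$ is a power of two, and it divides the degree $2\deg x$ of the fibre of $g$ over any closed point $x$.

If $\chi<0$, then $\chi(Y,-H)=2\chi<0$, so $H^1(Y,-H)\neq 0$. Lemmas \ref{l-cover} and \ref{l-index} give a flat double cover $Y'=\PP^2_{k''}\to Y$, again with $e=0$, on which $H$ becomes $\MO(1)$. Then
\[
0=\chi(Y',-H)=\chi(Y,-H)+\chi(\MO_Y)=4\chi+d.
\]
Remark \ref{r-degree}, applied to $Y'\to X$, gives the remaining assertions.

\emph{Case 2: $Y$ is not normal.} By Lemma \ref{l-index}, normalising $Y$ gives $h:\PP^2_{k'}\to X$ of degree two with $h^*\MO_X(A)\simeq\MO(1)$. Thus $[k':k]=2d$ is a power of two. As $X$ is not special, $h$ is not flat. For a closed point $x$, set $\mu_x:=\dim_{k(x)}(h_*\MO\otimes k(x))$. Since $h_*\MO$ is a sheaf of $k'$-algebras which is reflexive of rank two,
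\[
2d\mid\mu_x\deg x\qquad\text{and}\qquad\mu_x\leq 4.
\]
In particular $\deg x\geq d/2$.

The sheaf $\mathcal Q:=h_*\MO/\MO_X$ is torsion free of rank one, because $X$ is normal. Write its double dual as $\MO_X(P)$. Over the regular locus of $X$, the morphism $h$ is a flat double cover, so $P\equiv 2A$ as in Lemma \ref{l-special}. We claim that
\[
\chi(\mathcal Q)\leq\chi+3d-d/2.
\]
If $\mathcal Q\neq\MO_X(P)$, then the quotient has dimension at least $d/2$ over $k$, and the claim follows from Lemma \ref{l-RR}. If $\mathcal Q=\MO_X(P)$, take a point $x$ over which $h$ is not flat. Then $P$ is not Cartier at $x$, so the minimal number $\mu_x-1$ of generators of $\mathcal Q_x$ is two. Thus $2d$ divides $3\deg x$, and hence $\deg x\geq 2d$. The claim now follows from the last part of Lemma \ref{l-RR}.

Finally, $2d=\chi+\chi(\mathcal Q)\leq 2\chi+5d/2$, that is, $\chi\geq-d/4$.
\end{proof}

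\begin{cor}\label{c-input}
Let $N$ be a nef Cartier divisor on $X$.
\begin{enumerate}
\item $H^0(X,A+N)\neq 0$.
\item There is a Cartier divisor $M\equiv A$ with $H^1(X,M)=H^1(X,2A+N-M)=0$.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma \ref{l-special} and Proposition \ref{p-irr}, we always have $\chi\geq-d/2$. Hence $h^0(A+N)\geq\chi+d>0$, which is (1).

For (2), we use Proposition \ref{p-van}. If $X$ is not special, take $M=A$. If $X$ is special, we only need to avoid the two classes $M_0$ and $2A+N-M_0$. Since $H^2(\MO_X)=0$, the Picard scheme is smooth of dimension $h^1(\MO_X)>0$ \cite[Section 8.4]{BLR}. As $k$ is separably closed, its identity component has infinitely many $k$-points, and these come from invertible sheaves on $X$. So there are infinitely many classes $M\equiv A$.
\end{proof}

\section{Very ampleness}

Here we prove Theorem \ref{i-main}. Subsection \ref{ss-curves} contains two lemmas about curves on $\ol X$. We apply them to $-K_X$ in Subsection \ref{ss-anti}, and pass to arbitrary ample divisors in Subsection \ref{ss-ample}.

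\subsection{Curves on the base change}\label{ss-curves}

In the first lemma it matters that $C$ is defined over $k$, whereas $B$ need not be.

\begin{lem}\label{l-descent}
Assume that $X$ is canonical, and let $C$ be an ample effective Cartier divisor on $X$. Then every closed subscheme $B\subset\ol C$ satisfies
\[
2\chi(\MO_B)+(K_X+C)\cdot B\geq 0.
\]
The inequality is strict if $B=\ol G$ for a Weil divisor $G$ on $X$ with $0<G<C$.
\end{lem}

\begin{proof}
For a coherent sheaf $\mathcal F$ on $C$, set $\varphi(\mathcal F):=\chi(\mathcal F)+\chi(\mathcal F(K_X+C))$. This function is additive, and it is non-negative on sheaves of finite length. Let $G$ be a Weil divisor with $0\leq G\leq C$. Lemma \ref{l-RR} for $-G$ gives $2\chi(\MO_G)\geq-G\cdot(G+K_X)$. By the Hodge index theorem,
\[
\varphi(\MO_G)\geq C\cdot G-G^2\geq (C\cdot G)\Bigl(1-\frac{C\cdot G}{C^2}\Bigr)\geq 0,
\]
and the last inequality is strict if $0<G<C$. The structure sheaf of any closed subscheme of $C$ is an extension of some $\MO_G$ by a sheaf of finite length. So $\varphi\geq 0$ on quotients of $\MO_C$. A quotient of $\MO_C^{\oplus n}$ has a filtration whose graded pieces are quotients of $\MO_C$, so $\varphi\geq 0$ on it as well.

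Now $B$ comes from a subscheme $B'\subset C\times_kk'$ for some finite extension $k'/k$, say of degree $n$. The pushforward $\mathcal F$ of $\MO_{B'}$ to $C$ is a quotient of $\MO_C^{\oplus n}$, and $\varphi(\mathcal F)=n\bigl(2\chi(\MO_B)+(K_X+C)\cdot B\bigr)$.
\end{proof}

A nonzero section on $\ol X$ may be nilpotent. By a \emph{curve in} $|\ol L|$ we mean the zero scheme of a section which is not a zero divisor.

\begin{lem}\label{l-pencil}
Let $L$ be an ample Cartier divisor on $X$, and let $\xi\subset\ol X$ have length one or two.
\begin{enumerate}
\item If $h^0(X,L)\geq 2$, then either $\xi$ lies on a curve in $|\ol L|$, or $L$ separates $\xi$.
\item If $|L|$ is base point free, then $\xi$ lies on a curve in $|\ol L|$.
\end{enumerate}
\end{lem}

\begin{proof}
As $\ol X$ is irreducible and Cohen--Macaulay, any section which is nonzero on $\ol X_{\red}$ defines a curve. For (1), take linearly independent $s_0,s_1\in H^0(X,L)$. Since $k$ is algebraically closed in $K(X)$, the ratio $s_1/s_0$ is transcendental over $k$. So every nonzero element of $\ol ks_0+\ol ks_1$ defines a curve. The restriction map from this space to $H^0(\xi,L)$ either has a kernel or is bijective. For (2), three general sections give a finite surjection $\ol X\to\PP^2_{\ol k}$. Pull back a line containing the image of $\xi$.
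\end{proof}

\subsection{Anti-pluricanonical systems}\label{ss-anti}

\begin{thm}\label{t-q0}
Assume $H^1(X,\MO_X)=0$ and let $m>0$. Then $|mA|$ is base point free if and only if $md\geq 2$, and very ample if and only if $md\geq 3$.
\end{thm}

\begin{proof}
As $X$ is not special, Proposition \ref{p-van} and duality give $H^1(X,jA)=0$ for all $j\in\Z$. In particular $h^0(A)=d+1\geq 2$. Let $C$ be a curve in $|\ol A|$. Then $h^0(\MO_C)=1$, $\omega_C\simeq\MO_C$, and every section of $\MO_C(mA)$ lifts to $\ol X$. By Lemma \ref{l-curve}(2), $\chi(\MO_B)\geq 1$ for every curve $B\subsetneq C$. Thus $mA\cdot B+2\chi(\MO_B)$ is at least $3$ for $B\neq C$, and equals $md$ for $B=C$.

Let $\xi\subset\ol X$ have length $\ell\leq 2$ with $\ell<md$. If $\xi$ lies on such a curve $C$, then $mA$ separates $\xi$ by Lemma \ref{l-curve}(1). Otherwise $A$ separates $\xi$ by Lemma \ref{l-pencil}(1), and hence so does $mA$. This proves sufficiency.

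Conversely, $h^0(\MO_C(mA))=md$ by Lemma \ref{l-curve}(1) with $\ell=0$. This number is at least two if $|mA|$ is base point free. It is at least three if $|mA|$ is very ample, because $C\not\simeq\PP^1$.
\end{proof}

\begin{thm}\label{t-anti}
Let $N$ be a nef Cartier divisor on $X$. Then $|2A+N|$ is base point free and $|3A+N|$ is very ample.
\end{thm}

\begin{proof}
By Lemma \ref{l-cone} and Theorem \ref{t-q0}, we may assume that $X$ is canonical. By Corollary \ref{c-input}, there are effective Cartier divisors $C_1,C_2$ on $X$ such that
\[
C_1\equiv A,\qquad C_1+C_2\sim 2A+N,\qquad H^1(X,C_1)=H^1(X,C_2)=0.
\]
Both of them are ample.

We first prove base point freeness. A base point $x\in\ol X$ of $|2A+N|$ lies on some $\ol C_i$. Let $j$ be the other index. For every curve $B\subset\ol C_i$, Lemma \ref{l-descent} gives
\[
(2A+N)\cdot B+2\chi(\MO_B)\geq(C_j+A)\cdot B\geq 2.
\]
By Lemma \ref{l-curve}(1), some section of $2A+N$ on $\ol C_i$ does not vanish at $x$. It lifts to $\ol X$ because $H^1(X,C_j)=0$. This is a contradiction.

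We now prove very ampleness. Let $\xi\subset\ol X$ have length at most two. Since $C_1-A$ is nef, the first part shows that $|A+C_1|$ is base point free. By Lemma \ref{l-pencil}(2), $\xi$ lies on a curve $C\in|\ol A+\ol C_1|$. We have $\omega_C\simeq\MO_C(C_1)$. Moreover $h^0(\MO_C)=1$, since $H^1(X,-A-C_1)$ is dual to $H^1(X,C_1)=0$. We claim that
\begin{equation}\label{e-key}
\chi(\MO_B(C_1))\geq 1\quad\text{for every curve }B\subset C.
\end{equation}
For $B=C$, the left hand side is $\frac12C_1\cdot(A+C_1)=d$. For $B\neq C$, it equals $h^0(\MO_B(C_1))$ by Lemma \ref{l-curve}(2). Suppose that this is zero. Then the section defining $C_1$ vanishes on $B$, so $B\subset\ol C_1$ as schemes. Since $K_X+C_1\equiv 0$, Lemma \ref{l-descent} gives $\chi(\MO_B)\geq 0$. But then $\chi(\MO_B(C_1))\geq A\cdot B>0$, a contradiction. This proves (\ref{e-key}).

It follows that, for every curve $B\subset C$,
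\[
(3A+N)\cdot B+2\chi(\MO_B)=(A+N)\cdot B+2\chi(\MO_B(C_1))\geq 3.
\]
By Lemma \ref{l-curve}(1), $H^0(C,3A+N)\to H^0(\xi,3A+N)$ is surjective. Sections on $C$ lift to $\ol X$, because $3A+N-C\sim C_2$ and $H^1(X,C_2)=0$.
\end{proof}

\subsection{Arbitrary ample divisors}\label{ss-ample}

\begin{prop}\label{p-notnef}
Let $L$ be an ample Cartier divisor such that $K_X+L$ is not nef. Then $H^1(X,\MO_X)=0$ and $|L|$ is very ample. Moreover, $|2L+N|$ is very ample for every nef Cartier divisor $N$.
\end{prop}

\begin{proof}
By Lemma \ref{l-cone}, $X$ is canonical, so Lemma \ref{l-ray} applies. In case (2) of that lemma, $0<K_W^2=8\chi(\MO_T)=8\chi$, so $H^1(\MO_X)=0$. In case (1), let $H$ be an ample generator of $\Pic X$ modulo numerical equivalence. Then $A\equiv rH$ with $r\geq 2$. If $H^1(X,-A)$ were nonzero, Lemma \ref{l-cover} would give a cover with $-K_Y\equiv aH$ and $a\geq 2r\geq 4$, contradicting Lemma \ref{l-index}. Thus $H^1(\MO_X)=0$ in both cases, and $h^0(L)\geq 2$ by Riemann--Roch.

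In both cases we also have $H^0(K_X+L)=0$, that is, $H^2(-L)=0$. So $H^1(\MO_C)=0$ for every curve $C\in|\ol L|$, and hence $\chi(\MO_B)\geq 1$ for every curve $B\subset C$. By Lemma \ref{l-curve}(1), each ample invertible sheaf on $C$ is very ample and has no $H^1$. Using $H^1(\MO_X)=0$ and Lemma \ref{l-pencil}(1), we conclude that $H^1(X,L)=0$ and that $|L|$ is very ample.

We also have $H^1(X,L+N)=0$. This follows from what we just proved if $K_X+L+N$ is not nef, and from Proposition \ref{p-van} if it is nef. Thus the sections of the very ample sheaf $\MO_C(2L+N)$ lift to $\ol X$, and Lemma \ref{l-pencil}(2) finishes the proof.
\end{proof}

\begin{thm}\label{t-main}
Let $L$ be an ample Cartier divisor and $N$ a nef Cartier divisor on $X$. Then $|2L+N|$ is base point free and $|3L+N|$ is very ample.
\end{thm}

\begin{proof}
If $L-A=K_X+L$ is nef, apply Theorem \ref{t-anti}. Otherwise apply Proposition \ref{p-notnef} to the nef divisors $N$ and $L+N$.
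\end{proof}

\begin{cor}\label{c-Fujita}
Let $L$ be an ample Cartier divisor on $X$. Then $|K_X+3L|$ is base point free and $|K_X+4L|$ is very ample.
\end{cor}

\begin{proof}
If $K_X+L$ is nef, take $N=K_X+L$ in Theorem \ref{t-main}. Otherwise $X$ is canonical, $\chi=1$, and $|L|$ is very ample, so it suffices to show that $|K_X+3L|$ is base point free. We use the two cases of Lemma \ref{l-ray}.

In case (1), numerically trivial Cartier divisors are effective by Riemann--Roch, hence trivial. So $\Pic X=\Z H$ and $A\sim rH$, with $r\in\{2,3\}$ by Lemma \ref{l-index}. Then $K_X+3L$ is a non-negative multiple of $H$, which is very ample by Proposition \ref{p-notnef}.

In case (2), $K_X+2L$ is nef by Lemma \ref{l-ray} applied to $2L$. So $L':=K_X+3L$ is ample. As $K_X+L'$ has degree $-1$ on the fibres, $|L'|$ is very ample by Proposition \ref{p-notnef}.
\end{proof}

\section{Surfaces of degree at least five}

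This section completes the proof of Theorem \ref{i-large}. We analyse base schemes in Subsection \ref{ss-base}, and deduce the very ampleness of $-2K_X$ in Subsection \ref{ss-2K}.

\subsection{Base schemes}\label{ss-base}

\begin{lem}\label{l-base}
Assume that $X$ is canonical, and let $\mu$ be the least degree of a closed point of $X$. Let $M\equiv A$ be a Cartier divisor and let $C\in|M|$.
\begin{enumerate}
\item $H^0(\MO_C)$ is a field of degree at most $2-\chi$.
\item Assume that the base scheme $\Sigma$ of $|M|$ is non-empty and that $h^0(M)>d+1-\mu$. Then $\mathcal J:=I_\Sigma\cdot\MO_C(M)$ is isomorphic to $\MO_C$, and $h^0(M)\leq h^0(\MO_C)+1$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\chi(\MO_C)=0$, so $h^0(\omega_C)=h^0(\MO_C)>0$. The image of a nonzero map $\sigma:\MO_C\to\omega_C$ is $\MO_G$ for a Weil divisor $0<G\leq C$. It has finite colength in $\omega_G$, so $\chi(\MO_G)\leq 0$. The strict inequality in Lemma \ref{l-descent} forces $G=C$. Thus $\sigma$ is injective, and it is bijective because $\chi(\MO_C)=\chi(\omega_C)$. Hence $\omega_C\simeq\MO_C$ and $H^0(\MO_C)$ is a field. Since $\chi(X,-M)=\chi$ and $h^2(-M)\leq 1$, we get $h^0(\MO_C)\leq 1+h^1(-M)\leq 2-\chi$. This is (1).

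For (2), note first that $\chi(\MO_\Sigma(M))\geq\mu$. This is clear if $\Sigma$ is finite. Otherwise $\chi(\MO_\Sigma)\geq 0$ by Lemma \ref{l-descent}, and $M\cdot\Sigma$ is a positive multiple of $\mu$, since the degrees of closed points are powers of $p$. Therefore
\[
\chi(\mathcal J)\leq d-\mu<h^0(M)-1\leq h^0(\mathcal J).
\]
So $H^1(\mathcal J)\neq 0$, and there is a nonzero map $\mathcal J\to\omega_C\simeq\MO_C$. It is surjective, because $\mathcal J$ is globally generated and $H^0(\MO_C)$ is a field. As $\mathcal J\subset\MO_C(M)$, its kernel vanishes at the generic points of $C$, and hence is zero.
\end{proof}

\begin{prop}\label{p-free}
Assume $d\geq 5$. If $X$ is not special, then $|A|$ is base point free. If $X$ is special, then $|M_0|$ is base point free.
\end{prop}

\begin{proof}
By Theorem \ref{t-q0}, we may assume $H^1(\MO_X)\neq 0$. Then $X$ is canonical and $d$ is a power of $p\in\{2,3\}$, so $d\geq 8$.

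Suppose that $X$ is not special and that $|A|$ has a base point. We have $h^0(A)=d+\chi$, and $\mu\geq d/2>1-\chi$ by Proposition \ref{p-irr}. So Lemma \ref{l-base} gives, for $C\in|A|$,
\[
d+\chi-1\leq h^0(\MO_C)\leq 2-\chi.
\]
In particular $d+2\chi\leq 3$. If $p=2$, this contradicts $d+2\chi\geq d/2\geq 4$. If $p=3$, it forces $d=9$ and $h^0(\MO_C)=5$. This is impossible, since $5$ is not a power of $3$.

Suppose now that $X$ is special and that $|M_0|$ has non-empty base scheme $\Sigma$. Here $X$ is regular, $\mu\geq d$ and $h^0(M_0)=d/2+1$, by Remark \ref{r-degree} and Lemma \ref{l-special}. Take linearly independent $s_0,s_1\in H^0(M_0)$ and set $C:=\{s_0=0\}$. By Lemma \ref{l-base}, $s_1$ generates $\mathcal J\simeq\MO_C$. Hence $\Sigma=\{s_0=s_1=0\}$ is finite of degree $d$, so it is a reduced closed point $x$. Also $h^0(\MO_C)$ is a power of two not exceeding $2+d/2$, so it is at most $d/2$.

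Let $X'\to X$ be the blowup at $x$, with exceptional curve $E\simeq\PP^1_{k(x)}$. The pencil $(s_0:s_1)$ defines a flat morphism $X'\to\PP^1_k$. It has $C$ as a fibre, and its restriction to $E$ has degree $d$. Let $X'\to T\xrightarrow{\tau}\PP^1_k$ be the Stein factorisation. By semicontinuity, $n:=\deg\tau\leq h^0(\MO_C)\leq d/2$. Since $H^0(\MO_T)=k$, we can write $\tau_*\MO_T\simeq\MO\oplus\bigoplus_{i=1}^{n-1}\MO(-a_i)$ with $a_i\geq 1$. All sections of $M_0$ vanish at $x$, so
\[
d/2+1=h^0(T,\tau^*\MO(1))=2+\#\{i\mid a_i=1\}\leq n+1.
\]
Thus $n=d/2$ and all $a_i$ equal $1$. Hence $\chi(\MO_T)=1$ and $\deg(-K_T)=2$. The morphism $E\to T$ has degree two, so $E$ carries a divisor of degree four over $k$. This contradicts $[k(x):k]=d\geq 8$.
\end{proof}

\subsection{Very ampleness of $-2K_X$}\label{ss-2K}

\begin{thm}\label{t-large}
Assume $d\geq 5$. Then $|2A|$ is very ample. Moreover, $|A|$ is base point free, except possibly when $p=2$ and $\chi=-d/2$.
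\end{thm}

\begin{proof}
The second assertion follows from Proposition \ref{p-free} and Lemma \ref{l-special}. For the first, let $\xi\subset\ol X$ have length at most two.

Assume that $X$ is not special. Then $|A|$ is base point free and $H^1(X,A)=0$. Choose a curve $C\in|\ol A|$ containing $\xi$. From $H^1(A)=H^2(\MO_X)=0$ we get $H^1(\MO_C(A))=0$. Hence every curve $B\subset C$ satisfies
\[
2A\cdot B+2\chi(\MO_B)=2h^0(\MO_B(A))\geq 4.
\]
By Lemma \ref{l-curve}(1) and $H^1(X,A)=0$, the divisor $2A$ separates $\xi$.

Assume that $X$ is special. Three general sections of $M_0$ define a finite morphism $\pi:X\to\PP^2_k$. Taking norms of $g^*A\sim g^*M_0$ gives $\MO_X(2A)\simeq\pi^*\MO(2)$. So $2A$ separates $\xi$ if $\ol\pi|_\xi$ is a closed immersion. Otherwise $\xi$ lies in a fibre of $\ol\pi$, and it suffices to show that $\pi_*\MO_X(2A)$ is globally generated.

The morphism $\pi g:\PP^2_{k'}\to\PP^2_k$ is given by a basis of linear forms, so $\pi_*g_*\MO$ is a trivial vector bundle. Since $g^*(2A-P)\sim 0$, twisting (\ref{e-special}) by $2A-P$ gives a surjection $g_*\MO\to\MO_X(2A)$. Thus $\pi_*\MO_X(2A)$ is a quotient of $\pi_*g_*\MO$, as required.
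\end{proof}

\section{Examples}

We finish by proving Theorem \ref{i-ex}. The surfaces are constructed in Subsection \ref{ss-con} and listed in Subsection \ref{ss-sum}.

\subsection{Construction}\label{ss-con}

As in \cite{Tan26}, we take quotients of a plane by a derivation. Let $p\in\{2,3\}$ and $e:=2/(p-1)$. For indeterminates $t_1,\dots,t_r$, let $k$ be the separable closure of $\F_p(t_1^p,\dots,t_r^p)$. Set $k':=k(t_1,\dots,t_r)$ and $Z:=\PP^2_{k'}$. A $k$-derivation $D$ of $k'[x,y,z]$ which raises degrees by $e$ induces maps $D:\MO_Z(j)\to\MO_Z(j+e)$.

\begin{lem}\label{l-quot}
Assume that
\begin{enumerate}
\item[(a)] $D^p=\phi D$ for a quadratic form $\phi$,
\item[(b)] $D(\MO_Z)$ generates $\MO_Z(e)$ as an $\MO_Z$-module, and
\item[(c)] $\{c\in k'\mid Dc=0\}=k$.
\end{enumerate}
Define $g:Z\to X$ by $\MO_X:=\ker(D:\MO_Z\to\MO_Z(e))$. Then $X$ is a regular del Pezzo surface over $k$ of degree $p^{r-1}$, the morphism $g$ is flat of degree $p$, and $g^*\MO_X(A)\simeq\MO_Z(1)$.
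\end{lem}

\begin{proof}
By (b), we can locally find a function $u$ such that $Du$ generates $\MO_Z(e)$. The derivation $\delta:=(Du)^{-1}D$ of $\MO_Z$ is $p$-closed by (a) and Hochschild's formula. As $\delta u=1$, we get $\delta^p=0$ and $\MO_Z=\bigoplus_{i<p}\MO_Xu^i$. So $g$ is flat of degree $p$, the projective surface $X$ is regular, and $\Omega_{Z/X}\simeq\MO_Z(e)$. The canonical bundle formula for such a quotient reads $\omega_{Z/X}\simeq\Omega_{Z/X}^{\otimes(1-p)}\simeq\MO_Z(-2)$. Thus $g^*\omega_X\simeq\MO_Z(-1)$. Finally, $H^0(\MO_X)=k$ by (c), and $pK_X^2=[k':k]$.
\end{proof}

\begin{ex}\label{e-small}
A smooth del Pezzo surface of degree one settles the case $d=1$ of Theorem \ref{i-ex}(1). For the other cases, write $\partial_i:=\partial/\partial t_i$ and take
\[
\begin{array}{lll}
d=2: & p=2,\ r=2, & D=x^2\partial_1+y^2\partial_2+z^3\partial_x,\\
d=3: & p=3,\ r=2, & D=x\partial_1+y\partial_2+z^2\partial_x,\\
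d=4: & p=2,\ r=3, & D=x^2\partial_1+y^2\partial_2+yz\partial_3+z^3\partial_x.
\end{array}
\]
In each case $D^p=0$, and (c) is clear. Condition (b) holds because $Dt_1$ and $Dt_2$ have only the common zero $o:=[0:0:1]$, while $D(x/z)=z^e$.

Let $\psi\in\MO_{X,g(o)}$. Evaluating $D\psi=0$ at $o$ in the chart $z=1$ gives $(\partial\psi/\partial x)(o)=0$. So the morphism from the line $\{y=0\}\simeq\PP^1_{\ol k}$ to $\ol X$ is ramified at $o$. Suppose that $|2A|$ embeds $\ol X$ in a projective space. The resulting map from the line is given by a base point free subsystem of $|\MO_{\PP^1}(2)|$. Being ramified, it is given by a pencil, so its image has degree one. But $2A$ has even degree on every curve in $\ol X$. Hence $|2A|$ is not very ample.
\end{ex}

\begin{ex}\label{e-large}
Let $p=2$ and $r=n+3$, and name the indeterminates $u,v,t,w_1,\dots,w_n$. Choose $a_1,\dots,a_n\in\ol{\F}_2\subset k$ linearly independent over $\F_2$, and set $a_i':=a_i+a_i^2u^2\in k$. As $k$ is separably closed, there are $b_i\in k$ with $b_i^2+b_i=a_i'^2v^2$. Set
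\[
h_i:=(b_i+a_i'v)x^2+a_iuxy.
\]
Let $D$ be the $k[x,y,z]$-linear derivation given by
\[
Du=ux^2+xy,\qquad Dv=vx^2+y^2,\qquad Dt=tx^2+z^2,\qquad Dw_i=h_iw_i.
\]

\emph{Step 1: Conditions (a)--(c) hold.} We compute
\[
Dh_i=a_i'vx^4+a_iux^3y+(a_i+a_i')x^2y^2,\qquad h_i^2=b_ix^4+(a_i+a_i')x^2y^2.
\]
So $Dh_i+h_i^2=x^2h_i$. It follows that $D^2=x^2D$ holds on all the generators, which gives (a). The conics $Du,Dv,Dt$ have no common zero because $v\neq u^2$, which gives (b). Condition (c) is part of the following claim:
\begin{equation}\label{e-eigen}
\{c\in k'\mid Dc=0\}=k,\qquad\{c\in k'\mid Dc=x^2c\}=0.
\end{equation}

Suppose $Dc=\varepsilon x^2c$ with $\varepsilon\in\{0,1\}$. Write $c=\sum_Ic_I\prod_{i\in I}w_i$, where $I\subset\{1,\dots,n\}$ and $c_I\in k(u,v,t)$. Let $a_I,a_I',b_I,h_I$ denote the sums over $i\in I$. Then $Dc_I=(h_I+\varepsilon x^2)c_I$ for every $I$. The coefficients of $y^2$ and $z^2$ give $\partial_vc_I=\partial_tc_I=0$, so $c_I\in k(u)$. The coefficient of $x^2$ then gives
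\[
u\,\partial_uc_I=(b_I+\varepsilon+a_I'v)c_I.
\]
Since $v\notin k(u)$, we get $a_I'c_I=0$. For $I\neq\emptyset$ we have $a_I'=a_I+a_I^2u^2\neq 0$, so $c_I=0$. For $I=\emptyset$, the coefficient of $xy$ gives $\partial_uc_I=0$. Thus $c\in k$ and $\varepsilon c=0$, proving (\ref{e-eigen}).

By Lemma \ref{l-quot}, we obtain a special regular del Pezzo surface $X=X_n$ of degree $2^{n+2}$.

\emph{Step 2: Determination of $M_0$.} Since $D$ is $k[x,y,z]$-linear, the projection $Z\to\PP^2_k$ factors through a morphism $\pi:X\to\PP^2_k$. Let $H\equiv A$ be the pullback of a line. The derivation $D$ preserves $k(u,v,t)[x,y,z]$, and there it defines a special surface $X'$ of degree four over $k$. We have $h^0(X',H)\geq 3>2=\chi(X',H)$, so $H^1(X',H)\neq 0$. The decomposition by the subsets $I$ is preserved by $D$, so $\MO_{X'}$ is a direct summand of the pushforward of $\MO_X$. Hence $H^1(X,H)\neq 0$, and $H\sim M_0$ by Lemma \ref{l-special}.

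\emph{Step 3: A base point.} By (\ref{e-special}), $\MO_X(P)\simeq D(\MO_Z)$. Step 2 gives $A\sim P-H$, so
\[
\MO_X(A)\simeq D(\MO_Z(-1))\subset\MO_Z(1).
\]
By (b), this subsheaf generates $\MO_Z(1)$. Since $D^2=x^2D$, each of its global sections is a linear form $\lambda=\alpha x+\beta y+\gamma z$ with $D\lambda=x^2\lambda$. The elements of $D(k')$ involve only even powers of $z$. Comparing the terms of odd degree in $z$, we get $D\gamma=x^2\gamma$, so $\gamma=0$ by (\ref{e-eigen}). Therefore $g([0:0:1])$ is a base point of $|-K_X|$.
\end{ex}

\subsection{Summary}\label{ss-sum}

The table collects the regular del Pezzo surfaces constructed above.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}\hline
$X$ & $p$ & $K_X^2$ & Property\\ \hline\hline
Example \ref{e-small} & $2$ & $2,\ 4$ & $|-2K_X|$ is not very ample\\ \hline
Example \ref{e-small} & $3$ & $3$ & $|-2K_X|$ is not very ample\\ \hline
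Example \ref{e-large} & $2$ & $2^{n+2}\ (n\geq 0)$ & $|-K_X|$ has a base point\\ \hline
\end{tabular}
\end{center}

\end{document}
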